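# The multivariate Tukey–Kramer inequality for any number of independent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Tukey–Kramer procedure compares all pairs of groups in an unbalanced design using the critical value of the balanced one. Hayter (1984) proved that it is conservative for scalar means. The corresponding conjecture of Seo, Mano and Fujikoshi (1994) for mean vectors has been treated only for up to four groups. We study independent groups, of any number and any dimension, and show that the simultaneous coverage increases with each ratio of consecutive ordered variances. For a known covariance matrix this holds without restriction, which proves the conjecture and gives the sharp upper bound on the coverage. For an estimated covariance matrix, we prove the conjecture whenever every group size is at least $1+t/2$, where $t$ is the critical value on the $T^2$ scale. We also prove it for all but finitely many designs, given the dimension, the number of groups and the level. As an application, we determine the exact worst case of the studentized permutation all-pairs test for multivariate coefficients of variation. This test is asymptotically valid in every balanced design, and a fixed rescaling makes it valid in all designs.

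## 1 Introduction

A significant global test in a factorial design is usually followed by a comparison of all pairs of groups. The standard tool is the largest studentized pairwise difference. Ditzhaus and Smaga (2023) develop such max-type tests for the multivariate coefficient of variation (MCV), and Sattler, Pauly and Munko (2024) study maxima of quadratic forms for vector-valued effects. The distribution of the maximum depends on the variances of the group estimators. This is why Ditzhaus and Smaga (2023) modify their pooled bootstrap, and they report that their modification is not available for permutation tests. The underlying question is classical: how does the distribution of the maximum change when the variances become unequal?

Tukey (1953) and Kramer (1956) proposed keeping the critical value for equal variances. Hayter (1984) proved that this is conservative for independent scalar means. For correlated scalar means, Brown (1984) treated three groups and Hayter (1989) special covariance structures. In the opposite direction, Somerville (1993) considered a limiting configuration of sample sizes and conjectured that the procedure is most conservative there.

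For mean vectors, the pairwise statistics are Hotelling's $T^2$. Seo, Mano and Fujikoshi (1994) conjectured that the balanced critical value remains conservative, and proved this for three, possibly correlated, groups. See Seo (1995) for the background, Seo and Nishiyama (2005) for upper bounds on the coverage, and Nishiyama and Seo (2008) for four groups. To the best of our knowledge, the conjecture has been open for five or more groups, even in the one-way layout with a known covariance matrix. The recent extremal theorems for Gaussian maxima of Mulgund (2026) and Jin et al. (2026) do not apply, since they concern linear statistics with unrestricted correlations.

We treat any number of independent groups. Like Hayter (1984), we differentiate in the variances and split the derivative into antisymmetric contributions of pairs. The new part is the sign of these contributions. We merge the two groups of a pair into one, condition on all coordinates orthogonal to their difference, and obtain a scalar problem to which the FKG inequality applies. Conditioning of this kind is familiar from the embedding of Ising spins in vector spin models (Wolff, 1989). Estimating the covariance matrix creates negative interactions between the groups. We show that the merged group outweighs them under an explicit condition.

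Section 2 contains the model and the monotonicity theorem. Section 3 treats the Tukey–Kramer procedure, and Section 4 treats permutation tests. Section 5 gives a numerical illustration, and Section 6 states what remains open. All proofs are in the appendix.

## 2 The framework

Let $k\ge3$ and $p\ge1$. Consider independent estimators
$$\widehat\theta_i\sim N_p(\theta_i,v_i\Sigma)\qquad(i=1,\dots,k),$$
where $\Sigma$ is positive definite and $v=(v_1,\dots,v_k)\in(0,\infty)^k$. Let $S$ be independent of them, with $\nu S\sim W_p(\nu,\Sigma)$ for an integer $\nu\ge p$. We also allow $\nu=\infty$, which means $S=\Sigma$. For $t>0$, put
$$T_{ij}^2=\frac{\{\widehat\theta_i-\widehat\theta_j-(\theta_i-\theta_j)\}^\top S^{-1}\{\widehat\theta_i-\widehat\theta_j-(\theta_i-\theta_j)\}}{v_i+v_j},
\qquad F_\nu(v,t)=\Pr\Big(\max_{i<j}T_{ij}^2\le t\Big).$$
The function $F_\nu$ is free of the $\theta_i$ and of $\Sigma$. It is symmetric and scale invariant in $v$, jointly continuous, and strictly increasing in $t$. Write $\mathbf 1=(1,\dots,1)$.

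**Definition 1** (Dispersion order). Let $v_{(1)}\ge\dots\ge v_{(k)}$ be the ordered entries of $v$. We write $v\preceq w$ if
$$\frac{v_{(i)}}{v_{(i+1)}}\le\frac{w_{(i)}}{w_{(i+1)}}\qquad(i=1,\dots,k-1),$$
and $v\prec w$ if, in addition, one of these inequalities is strict.

In particular, $\mathbf 1\preceq v$ for every $v$. Define
$$K(v)=\max_{l\ne m}\,(v_l+v_m)\sum_{i=1}^k v_i^{-1}.$$

**Assumption 1.** At least one of the following holds:

- (a) $\nu=\infty$;
- (b) $p=1$;
- (c) $k=3$;
- (d) $t\,K(v)\le4(\nu+t)$.

Only (d) involves the variances.

**Theorem 1** (Monotonicity). *Let $v\prec w$, and let Assumption 1 hold for $w$. Then $F_\nu(v,t)<F_\nu(w,t)$.*

The two ends of the order give sharp bounds. Let $Z_i=v_i^{-1/2}S^{-1/2}\widehat\theta_i$ in the model with $\Sigma=I_p$ and all $\theta_i=0$, and put
$$F_\nu^*(t)=\Pr\Big(\max_{i\le k-1}\|Z_i\|^2\le t\Big).$$
Thus $F^*_\infty(t)=\Pr(\chi^2_p\le t)^{k-1}$. For $p=1$, $F_\nu^*$ is the distribution function of the squared studentized maximum modulus of $k-1$ variables.

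**Theorem 2** (Sharp bounds).

*(a) Under Assumption 1, $F_\nu(v,t)\ge F_\nu(\mathbf 1,t)$, with equality only if $v_1=\dots=v_k$.*

*(b) Under Assumption 1(a), (b) or (c), $F_\nu(v,t)<F_\nu^*(t)$. The bound is approached when all ratios $v_{(i)}/v_{(i+1)}$ tend to infinity.*

For $p=1$, part (a) is Hayter's theorem, and part (b) answers Somerville's question about the most conservative configuration. For a known covariance matrix we obtain
$$F_\infty(\mathbf 1,t)\le F_\infty(v,t)<\Pr(\chi_p^2\le t)^{k-1}\qquad\text{for all }k,\ p,\ v,\ t.$$

## 3 The multivariate Tukey–Kramer procedure

Fix $\alpha\in(0,1)$, and define the balanced critical value $t_\nu$ by $F_\nu(\mathbf 1,t_\nu)=1-\alpha$. The multivariate Tukey–Kramer intervals are
$$a^\top(\widehat\theta_i-\widehat\theta_j)\pm\{t_\nu(v_i+v_j)\,a^\top Sa\}^{1/2}\qquad(a\in\mathbb R^p,\ i<j).\tag{1}$$
By the Cauchy–Schwarz inequality, they cover all $a^\top(\theta_i-\theta_j)$ simultaneously with probability $F_\nu(v,t_\nu)$. In the normal one-way layout with group sizes $n_1,\dots,n_k$ and $n=\sum_in_i$, we have $v_i=1/n_i$ and $\nu=n-k$.

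**Theorem 3.** *The intervals (1) have simultaneous coverage at least $1-\alpha$ in each of the following cases.*

*(a) The covariance matrix is known, and $v$ is arbitrary.*

*(b) In the one-way layout,*
$$t_\nu\Big(\frac1{n_l}+\frac1{n_m}\Big)\le\frac{4(n-k+t_\nu)}{n}\qquad\text{for all }l\ne m.$$
*This holds in particular if $\min_in_i\ge1+t_\nu/2$.*

*(c) We have $\nu\ge\nu_0$, and $v$ is arbitrary. Here $\nu_0$ is finite and depends only on $k$, $p$ and $\alpha$.*

*Consequently, for given $k$, $p$ and $\alpha$, the conjecture of Seo, Mano and Fujikoshi holds for all but finitely many one-way designs $(n_1,\dots,n_k)$.*

These statements are exact finite-sample inequalities. The condition in (b) bounds the group sizes from below, but it does not restrict their ratios. Only differences of the estimators enter (1). Hence (a) and (c) also cover jointly normal correlated estimators whose differences have the same joint law as in Section 2, for example after adding a common random effect.

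## 4 Multiple testing by permutation

We now turn to the nonparametric setting of Ditzhaus and Smaga (2023). There are $k$ independent samples of i.i.d. vectors, with $n_i/n\to\kappa_i\in(0,1)$. The scalar parameter $\theta_i$ is one of the four MCV variants of group $i$, or its reciprocal. It has an estimator $\widehat\theta_i$ with variance estimator $\widehat\sigma_i^2/n_i$. A superscript $\pi$ marks quantities computed after a uniformly random permutation of the pooled sample.

**Assumption 2.**

- (a) The variables $n_i^{1/2}(\widehat\theta_i-\theta_i)$ converge in distribution to $N(0,\sigma_i^2)$, and $\widehat\sigma_i^2\to\sigma_i^2>0$ in probability.
- (b) There are a pooled estimator $\widehat\theta_0$ and a constant $\sigma_0^2>0$ such that, conditionally on the data and in probability,
$$n^{1/2}(\widehat\theta_i^\pi-\widehat\theta_0)_{i\le k}\xrightarrow{d}N\big(0,\sigma_0^2\{\operatorname{diag}(\kappa_i^{-1})-\mathbf 1\mathbf 1^\top\}\big),\qquad(\widehat\sigma_i^\pi)^2\xrightarrow{p}\sigma_0^2 .$$

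Ditzhaus and Smaga (2023) verify these conditions for the MCVs under fourth-moment and nondegeneracy assumptions; see their Theorem 1, Lemmas 1 and 2, and the proof of their Theorem 3(a).

Let $q_n$ be the $(1-\alpha)$-quantile of the permutation distribution of
$$M_n=\max_{i<j}\frac{(\widehat\theta_i-\widehat\theta_j)^2}{\widehat\sigma_i^2/n_i+\widehat\sigma_j^2/n_j}.$$
Consider the intervals
$$\widehat\theta_i-\widehat\theta_j\pm\{q_n(\widehat\sigma_i^2/n_i+\widehat\sigma_j^2/n_j)\}^{1/2}\qquad(i<j).\tag{2}$$
As for any permutation test, if all groups have the same distribution, then all these intervals contain zero with probability at least $1-\alpha$, for every sample size.

In this section $p=1$. For a positive vector $\kappa$, define $t(\kappa)$ by $F_\infty\big((1/\kappa_i)_i,t(\kappa)\big)=1-\alpha$.

**Theorem 4.** *Under Assumption 2, the simultaneous coverage of (2) converges to*
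$$c(\sigma)=F_\infty\big((\sigma_i^2/\kappa_i)_i,\ t(\kappa)\big).$$

*(a) If $\sigma_i\ge\sigma_j$ whenever $\kappa_i<\kappa_j$, then $c(\sigma)\ge1-\alpha$. In particular, this holds for all variances in a balanced design.*

*(b) Over all $\sigma\in(0,\infty)^k$,*
$$\min_\sigma c(\sigma)=F_\infty(\mathbf 1,t(\kappa)),\qquad\sup_\sigma c(\sigma)=\Pr\{\chi_1^2\le t(\kappa)\}^{k-1}.$$
*The minimum is attained exactly when $\sigma_i^2\propto\kappa_i$. It is below $1-\alpha$ whenever the $\kappa_i$ are not all equal.*

*(c) Replace $q_n$ by $\rho_nq_n$, where $\rho_n=t_\infty/t(n_1/n,\dots,n_k/n)$. Then $\rho_n\ge1$, so the finite-sample guarantee for identical distributions is retained. The limiting coverage is at least $1-\alpha$ for all variances, and it equals $1-\alpha$ in the least favourable case.*

Thus the singular permutation covariance matrix in Assumption 2(b) does not rule out all-pairs comparisons. Pairing small groups with large variances makes the classical $F$-test liberal, but it makes this permutation procedure conservative. If asymptotic exactness of the global test is wanted for all variances, one can instead use prepivoting (Fogarty, 2021).

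## 5 Numerical illustration

The quality assessment example of Ditzhaus and Smaga (2023) has four groups of four-dimensional observations. We use these dimensions and $\alpha=5\%$.

First consider mean vectors in the normal one-way layout with $k=p=4$. Each $T_{ij}^2$ satisfies
$$\Pr(T_{ij}^2>18)=\Big(\frac{\nu}{\nu+18}\Big)^{(\nu-3)/2}\Big(1+\frac{9(\nu-3)}{\nu+18}\Big).$$
This expression decreases in $\nu$, and at $\nu=36$ it equals $0.00808<0.05/6$. Bonferroni's inequality gives $t_\nu<18$ for all $\nu\ge36$. By Theorem 3(b), the intervals (1) are valid in every design with at least ten observations per group, however unbalanced.

Next consider MCVs, where $p=1$. By Theorem 2, the asymptotic critical value of the largest absolute studentized difference lies between $2.388$ and $2.569$, whatever the variances and sample sizes. These are the maximum modulus quantile for three variables and the range quantile for four variables divided by $\sqrt2$. The corresponding $10\%$ range value is $2.291<2.388$. By Theorem 4(b), even the uncorrected permutation procedure therefore has an asymptotic family-wise error rate below $10\%$.

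## 6 Summary and discussion

For independent groups, the coverage of all-pairs intervals is monotone in the dispersion of the variances under Assumption 1. This proves the multivariate Tukey–Kramer conjecture for such groups completely when the covariance matrix is known. When it is estimated, the conjecture follows under an explicit lower bound on the group sizes, and for all but finitely many designs.

Two cases are not settled here. First, for $p\ge2$ and $k\ge4$, our proof does not cover the remaining designs with very small groups, and $\nu_0$ in Theorem 3(c) is not explicit. In those designs the matrix $P$ in the proof of Lemma 3 can have positive off-diagonal entries, so the FKG inequality is not available. Second, we do not prove the conjecture for arbitrarily correlated groups, which to our knowledge is open even for $p=1$.

## Appendix A. Proofs

We may take $\Sigma=I_p$ and $\theta_i=0$. Put $r=\sqrt t$, and let $e_1$ be the first unit vector of $\mathbb R^p$. The letter $c$ without arguments or indices denotes positive constants that do not depend on the integration variables.

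### A.1 Preliminaries

Given $S$, the vectors $Z_i$ are independent $N_p(0,S^{-1})$. Integration over the Wishart law shows that any $m$ of them have the matrix-$t$ density (Dickey, 1967)
$$f_m(z_1,\dots,z_m)=c\,\det\Big(\nu I_p+\sum_{l=1}^mz_lz_l^\top\Big)^{-(\nu+m)/2}.$$
For $\nu=\infty$, $f_m$ is the standard normal density. In both cases, $f_m$ is invariant under a common orthogonal transformation of all $z_l$, and under orthogonal recombinations of $z_1,\dots,z_m$. Also, $f_m(z_1,z_2,\dots)\le f_m(0,z_2,\dots)$.

For positive definite $B$, we have $\det(B+xx^\top)=\det(B)(1+x^\top B^{-1}x)$. Since $\nu\ge p$, this gives
$$\int\|\eta\|\,f_2(0,\eta)\,d\eta<\infty,\qquad\int\det(B+xx^\top)^{-(\nu+k)/2}dx=c\,\det(B)^{-(\nu+k-1)/2}.\tag{3}$$

Define
$$\xi_{ij}=\frac{\sqrt{v_i}\,Z_i-\sqrt{v_j}\,Z_j}{\sqrt{v_i+v_j}},\qquad\eta_{ij}=\frac{\sqrt{v_j}\,Z_i+\sqrt{v_i}\,Z_j}{\sqrt{v_i+v_j}}.$$
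Then $T_{ij}^2=\|\xi_{ij}\|^2$. The vectors $\xi_{ij}$, $\eta_{ij}$ and $(Z_l)_{l\ne i,j}$ have joint density $f_k$, and we use them as coordinates $(\xi,\eta,z)$. Put
$$J_{ij}(v)=-\int e_1^\top\eta\ \prod_{\{l,m\}\ne\{i,j\}}1\{\|\xi_{lm}\|\le r\}\ f_k(re_1,\eta,z)\,d\eta\,dz,$$
where the $\xi_{lm}$ are evaluated at $(re_1,\eta,z)$. By (3), the integral converges absolutely and is bounded uniformly in $v$.

**Lemma 1.** *Let $v_i(s)=v_i(0)e^{2\lambda_is}$ for $0\le s\le1$, and let $\omega_p$ be the surface area of the unit sphere in $\mathbb R^p$, with $\omega_1=2$. Then*
$$F_\nu(v(1),t)-F_\nu(v(0),t)=\omega_pr^{p-1}\int_0^1\sum_{i<j}(\lambda_i-\lambda_j)\frac{\sqrt{v_i(s)v_j(s)}}{v_i(s)+v_j(s)}\,J_{ij}(v(s))\,ds.$$

*Proof.* Direct differentiation gives
$$\frac{d}{ds}\xi_{ij}=\beta_{ij}\,\eta_{ij},\qquad\beta_{ij}=(\lambda_i-\lambda_j)\frac{\sqrt{v_iv_j}}{v_i+v_j}.$$
For $0<\varepsilon<r$, let $g_\varepsilon$ be a smooth probability density supported in $[r-\varepsilon,r+\varepsilon]$. Put $h_\varepsilon(x)=\int_x^\infty g_\varepsilon$ and
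$$H_\varepsilon(s)=E\prod_{i<j}h_\varepsilon(\|\xi_{ij}\|).$$
Then $H_\varepsilon(s)\to F_\nu(v(s),t)$ as $\varepsilon\to0$.

The law of $(\xi_{ij},\eta_{ij})$ does not depend on $s$, and $E[\|\eta_{ij}\|1\{\|\xi_{ij}\|\le2r\}]<\infty$ by (3). Hence Fubini's theorem gives
$$H_\varepsilon(1)-H_\varepsilon(0)=-\int_0^1\sum_{i<j}\beta_{ij}\,E\Big[g_\varepsilon(\|\xi_{ij}\|)\frac{\xi_{ij}^\top\eta_{ij}}{\|\xi_{ij}\|}\prod_{\{l,m\}\ne\{i,j\}}h_\varepsilon(\|\xi_{lm}\|)\Big]ds.$$
By polar coordinates in $\xi_{ij}$ and orthogonal invariance, the expectation equals
$$\omega_p\int g_\varepsilon(\rho)\rho^{p-1}\Big[\int e_1^\top\eta\prod_{\{l,m\}\ne\{i,j\}}h_\varepsilon(\|\xi_{lm}\|)\,f_k(\rho e_1,\eta,z)\,d\eta\,dz\Big]d\rho.$$

Every other pair contains an index outside $\{i,j\}$. So, at $\xi=re_1$, the set $\{\|\xi_{lm}\|=r\}$ is Lebesgue null in $(\eta,z)$. The inner integrand is dominated by $\|\eta\|f_k(0,\eta,z)$, which is integrable by (3). Therefore the bracket tends to $-J_{ij}$ whenever $\varepsilon\to0$ and $\rho\to r$. It is also bounded uniformly in $\varepsilon$, $\rho$ and $s$. Dominated convergence completes the proof. $\square$

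We use the FKG inequality in the following form (Fortuin, Kasteleyn and Ginibre, 1971; Karlin and Rinott, 1980). Suppose that a probability density $g$ on $\mathbb R^N$ satisfies
$$g(x\vee y)\,g(x\wedge y)\ge g(x)\,g(y)\qquad\text{for all }x,y.$$
Then any two bounded, coordinatewise nondecreasing functions have nonnegative covariance under $g$.

**Lemma 2.** *Let $P$ be a symmetric $N\times N$ matrix with nonpositive off-diagonal entries. Let $0\le a_l\le b_l<\infty$ and $c_{lm}\ge0$, and put*
$$B=\{u\in\mathbb R^N:\ -a_l\le u_l\le b_l\text{ for all }l,\ \ |u_l-u_m|\le c_{lm}\text{ for all }l<m\}.$$
*Then, for every $l$,*
$$\int_Bu_l\,e^{-u^\top Pu}\,du\ \ge\ \int_{B\cap\{u_l>a_l\}}u_l\,e^{-u^\top Pu}\,du\ \ge\ 0.$$

*Proof.* Fix $l$. Let $L$ be the set of all $u$ that satisfy the constraints on the differences, together with $|u_l|\le a_l$ and $|u_m|\le b_m$ for $m\ne l$. Then
$$B\cap\{u_l\le a_l\}=L\cap\{u_m\ge-a_m\text{ for all }m\}.$$
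It suffices to show that the integral over this set is nonnegative. This is clear if $L$ is a null set.

Otherwise, note that $L$ is bounded, that $L=-L$, and that $L$ is closed under coordinatewise maxima and minima. The function $-u^\top Pu$ is supermodular, because its mixed second derivatives are nonnegative. So the density proportional to $1_L(u)e^{-u^\top Pu}$ satisfies the FKG condition. Under this density, $u_l$ has mean zero by symmetry. Both $u_l$ and $1\{u_m\ge-a_m\text{ for all }m\}$ are nondecreasing, so their product has nonnegative mean. $\square$

### A.2 The contribution of one pair

**Lemma 3.** *Under Assumption 1, $v_i\ge v_j$ implies $J_{ij}(v)\ge0$, and $v_i>v_j$ implies $J_{ij}(v)>0$.*

*Proof.* **Step 1: merging the pair.** Let $I=\{1,\dots,k\}\setminus\{i,j\}$. Put
$$v_0=\frac{v_iv_j}{v_i+v_j},\qquad\gamma_i=\frac{rv_i}{\sqrt{v_i+v_j}},\qquad\gamma_j=\frac{rv_j}{\sqrt{v_i+v_j}}.$$
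Let $X_l=\sqrt{v_l}\,z_l$ for $1\le l\le k$, and let $X_0=\sqrt{v_0}\,\eta$. At $\xi=re_1$, the definitions of $\xi$ and $\eta$ give
$$X_i=X_0+\gamma_ie_1,\qquad X_j=X_0-\gamma_je_1.\tag{4}$$

Since $v_0^{-1}=v_i^{-1}+v_j^{-1}$, we have
$$\Lambda:=\sum_{l=1}^kv_l^{-1}=\sum_{l\in I\cup\{0\}}v_l^{-1}.$$
Make the linear change of variables from $(\eta,z)$ to
$$\overline X=\Lambda^{-1}\sum_{l\in I\cup\{0\}}X_l/v_l,\qquad U_l=X_l-X_0\quad(l\in I).$$
Then $X_0=\overline X-\overline U$, where $\overline U=\Lambda^{-1}\sum_{l\in I}U_l/v_l$.

Let $U$ be the matrix with rows $U_l^\top$, and let $A$ be the $I\times I$ matrix
$$A_{lm}=\frac{1\{l=m\}}{v_l}-\frac1{\Lambda v_lv_m}.$$
It is positive definite, with inverse $\operatorname{diag}(v_l)+v_0\mathbf 1\mathbf 1^\top$. With $U_0=0$, the usual decomposition of a weighted sum of squares reads
$$\eta\eta^\top+\sum_{l\in I}z_lz_l^\top=\Lambda\overline X\,\overline X^\top+U^\top AU,\qquad U^\top AU=\sum_{l\in I\cup\{0\}}\frac{(U_l-\overline U)(U_l-\overline U)^\top}{v_l}.\tag{5}$$

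By (4), the constraints in $J_{ij}$ depend only on $U$. By (5), the density is even in $\overline X$. Hence the term $\overline X$ in $X_0=\overline X-\overline U$ integrates to zero. Integrating out $\overline X$ by (3), we obtain
$$J_{ij}=c\sum_{l\in I}\frac1{v_l}\int e_1^\top U_l\ 1\{\text{constraints}\}\ \psi(U)\,dU,\tag{6}$$
where
$$\psi(U)=\det(\nu I_p+te_1e_1^\top+U^\top AU)^{-(\nu+k-1)/2}.$$
For $\nu=\infty$, we have $\psi(U)=\exp\{-\operatorname{tr}(U^\top AU)/2\}$ instead.

**Step 2: the constraints on a slice.** Write $U_l=(u_l,Y_l)$, with $u_l\in\mathbb R$ and $Y_l\in\mathbb R^{p-1}$. Fix the matrix $Y$ with rows $Y_l^\top$; it is absent if $p=1$.

For $l,m\in I$, the constraint of the pair $\{l,m\}$ is
$$(u_l-u_m)^2\le t(v_l+v_m)-\|Y_l-Y_m\|^2.\tag{7}$$
Note that $tv_i-\gamma_i^2=tv_j-\gamma_j^2=tv_0$. By (4), the constraints of the pairs $\{i,l\}$ and $\{j,l\}$ are therefore
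$$u_l^2-2\gamma_iu_l\le\delta_l,\qquad u_l^2+2\gamma_ju_l\le\delta_l,\qquad\text{where }\delta_l=t(v_l+v_0)-\|Y_l\|^2.$$
These two inequalities together imply $u_l^2\le\delta_l$. So the slice is empty unless all $\delta_l$ and all right-hand sides of (7) are nonnegative, which we now assume. The two inequalities then say that $-a_l\le u_l\le b_l$, where
$$a_l=\sqrt{\delta_l+\gamma_i^2}-\gamma_i,\qquad b_l=\sqrt{\delta_l+\gamma_j^2}-\gamma_j.$$
The function $\gamma\mapsto\sqrt{\delta+\gamma^2}-\gamma$ is nonincreasing, and it is strictly decreasing if $\delta>0$. Since $\gamma_i\ge\gamma_j$, we have $0\le a_l\le b_l$. Thus the slice is a set $B=B(Y)$ of the form in Lemma 2.

**Step 3: the density on a slice.** If $\nu=\infty$, then $\psi$ is proportional in $u$ to $\exp(-u^\top Au/2)$, and $A$ has negative off-diagonal entries.

Now let $\nu<\infty$, and put
$$M=\nu I_{p-1}+Y^\top AY,\qquad P=A-AYM^{-1}Y^\top A=(A^{-1}+\nu^{-1}YY^\top)^{-1}.$$
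The matrix $P$ is positive definite. The Schur complement formula gives
$$\det(\nu I_p+te_1e_1^\top+U^\top AU)=\det(M)\,(\nu+t+u^\top Pu).$$
Hence, as a function of $u$, $\psi$ is a positive multiple of
$$\int_0^\infty x^{(\nu+k-3)/2}\,e^{-x(\nu+t)}\,e^{-x\,u^\top Pu}\,dx.\tag{8}$$

We claim that $P_{lm}\le0$ for $l\ne m$. If $p=1$, then $P=A$. If $k=3$, there are no off-diagonal entries. It remains to treat Assumption 1(d).

Let $\overline Y$ consist of the last $p-1$ coordinates of $\overline U$, and put $y_l=Y_l-\overline Y$. The $l$th row of $AY$ is $y_l^\top/v_l$, so
$$P_{lm}=-\frac{\Lambda^{-1}+y_l^\top M^{-1}y_m}{v_lv_m}.\tag{9}$$
Put $\Delta=y_l-y_m=Y_l-Y_m$. By (5) and the Cauchy–Schwarz inequality, in the positive semidefinite order,
$$M\ \ge\ \nu I_{p-1}+\frac{y_ly_l^\top}{v_l}+\frac{y_my_m^\top}{v_m}\ \ge\ \nu I_{p-1}+\frac{\Delta\Delta^\top}{v_l+v_m}.$$
By (7), $\|\Delta\|^2\le t(v_l+v_m)$. Since $(y_l+y_m)^\top M^{-1}(y_l+y_m)\ge0$, it follows that
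$$-4\,y_l^\top M^{-1}y_m\le\Delta^\top M^{-1}\Delta\le\frac{\|\Delta\|^2}{\nu+\|\Delta\|^2/(v_l+v_m)}\le\frac{t(v_l+v_m)}{\nu+t}\le\frac4\Lambda.$$
The last inequality is Assumption 1(d). Together with (9), this proves the claim.

**Step 4: conclusion.** Apply Lemma 2 on each nonempty slice. For $\nu=\infty$, use the matrix $A/2$. For $\nu<\infty$, use $xP$ and integrate over $x$ as in (8). Then (6) gives
$$J_{ij}\ \ge\ c\sum_{l\in I}\frac1{v_l}\int\!\!\int_{B(Y)\cap\{u_l>a_l\}}u_l\,\psi(u,Y)\,du\,dY\ \ge\ 0.\tag{10}$$

Finally, let $v_i>v_j$. For all $Y$ near zero, every $\delta_l$ and every right-hand side of (7) is positive, so $0<a_l<b_l$ for all $l$. Choose $l$ with the smallest $b_l$, and choose $b\in(a_l,b_l)$. The point $u=b\mathbf 1$ is interior to $B(Y)\cap\{u_l>a_l\}$. Hence the sum in (10) is positive. $\square$

### A.3 Proof of Theorem 1

By symmetry, we may assume that $v$ and $w$ are both decreasingly ordered. Put $v_i(s)=v_i^{1-s}w_i^s$, so that $\lambda_i=\frac12\log(w_i/v_i)$. Each $v(s)$ is decreasingly ordered and satisfies $v(s)\preceq w$. Moreover, $v\preceq w$ means that $\lambda_1\ge\dots\ge\lambda_k$.

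For any decreasingly ordered vector $x$,
$$K(x)=2+\frac{x_1}{x_2}+\frac{x_2}{x_1}+\sum_{l\ge3}\frac{x_1+x_2}{x_l}.$$
This is nondecreasing in each consecutive ratio, so $K(v(s))\le K(w)$. Thus Assumption 1 holds along the whole path. By Lemma 3, every term in Lemma 1 is nonnegative.

Since $v\prec w$, there is an index $i$ with $\lambda_i>\lambda_{i+1}$. For this index, $v_i(s)>v_{i+1}(s)$ for all $s>0$. By Lemma 3, the term of the pair $\{i,i+1\}$ is then positive for all $s>0$. $\square$

### A.4 Proof of Theorem 2

Part (a) follows from Theorem 1, because $\mathbf 1\prec v$ unless all $v_i$ are equal.

For (b), order $v$ decreasingly and put $w_i=v_iR^{-i}$ with $R>1$. Then $v\prec w$, and $w$ increases strictly in the dispersion order as $R$ grows. By Theorem 1, $F_\nu(w,t)$ exceeds $F_\nu(v,t)$ and is strictly increasing in $R$.

Whenever all consecutive ratios tend to infinity, $\xi_{ij}\to Z_i$ for all $i<j$. Since $\Pr(\|Z_i\|=r)=0$, the coverage tends to $F_\nu^*(t)$. This proves both assertions. $\square$

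### A.5 Proof of Theorem 3

Part (a) is Theorem 2(a) with $\nu=\infty$.

The displayed condition in (b) is Assumption 1(d) for $v_i=1/n_i$ and $t=t_\nu$. For the sufficient condition, let $m=\min_in_i$ and suppose that $t_\nu\le2(m-1)$. Since $n/m\ge k$,
$$t_\nu K(v)\le2(m-1)\frac{2n}{m}=4\Big(n-\frac nm\Big)\le4(n-k).$$

For (c), note that the matrix-$t$ density converges pointwise to the normal density as $\nu\to\infty$. Scheffé's lemma gives
$$\epsilon_\nu:=\sup_{v,t}|F_\nu(v,t)-F_\infty(v,t)|\to0,$$
and hence $t_\nu\to t_\infty$. We distinguish two cases.

If all consecutive ratios of $v$ are at most $2$, then $K(v)\le k2^k$. Assumption 1(d) then holds at $t=t_\nu$ for all large $\nu$, uniformly over such $v$, and Theorem 2(a) applies.

Otherwise, $w^{(i)}\preceq v$ for some $i\le k-1$, where $w^{(i)}$ has $i$ entries equal to $2$ and the rest equal to $1$. Theorem 1 with $\nu=\infty$ gives
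$$F_\nu(v,t_\nu)\ \ge\ F_\infty(v,t_\nu)-\epsilon_\nu\ \ge\ \min_{i\le k-1}F_\infty(w^{(i)},t_\nu)-\epsilon_\nu.$$
The right-hand side is free of $v$. It converges to $\min_iF_\infty(w^{(i)},t_\infty)$, which exceeds $1-\alpha$ by the strict inequality in Theorem 2(a). This proves (c).

Only finitely many designs satisfy $n-k<\nu_0$, which gives the last statement. $\square$

### A.6 Proof of Theorem 4

The term $\mathbf 1\mathbf 1^\top$ in Assumption 2(b) does not affect the joint law of pairwise differences. By Slutsky's lemma, the conditional distribution function of $M_n^\pi$ therefore converges in probability to $F_\infty((1/\kappa_i)_i,\cdot)$. This limit is continuous and strictly increasing, so $q_n\to t(\kappa)$ in probability. Assumption 2(a) and the independence of the groups now give the limiting coverage $c(\sigma)$.

For (a), order the groups by increasing $\kappa_i$, and break ties by decreasing $\sigma_i$. Then both $1/\kappa_i$ and $\sigma_i^2$ are nonincreasing in $i$. Hence $(1/\kappa_i)_i\preceq(\sigma_i^2/\kappa_i)_i$. Theorem 1, together with scale invariance in the case of equal ratios, gives $c(\sigma)\ge1-\alpha$.

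For (b), the vector $(\sigma_i^2/\kappa_i)_i$ ranges over all of $(0,\infty)^k$. Theorem 2 gives the minimum, its minimizers and the supremum. If the $\kappa_i$ are not all equal, then
$$F_\infty(\mathbf 1,t(\kappa))<F_\infty\big((1/\kappa_i)_i,t(\kappa)\big)=1-\alpha.$$

For (c), Theorem 2(a) gives $t(n_1/n,\dots,n_k/n)\le t_\infty$, so $\rho_n\ge1$. The function $t(\cdot)$ is continuous, so $\rho_nq_n\to t_\infty$ in probability. The limiting coverage is thus $F_\infty((\sigma_i^2/\kappa_i)_i,t_\infty)$. By Theorem 2(a), it is at least $1-\alpha$, with equality when $\sigma_i^2\propto\kappa_i$. $\square$

## References

Brown LD (1984) A note on the Tukey–Kramer procedure for pairwise comparisons of correlated means. In: Santner TJ, Tamhane AC (eds) Design of Experiments: Ranking and Selection. Dekker, New York

Dickey JM (1967) Matricvariate generalizations of the multivariate $t$ distribution and the inverted multivariate $t$ distribution. Ann Math Statist 38:511–518

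Ditzhaus M, Smaga Ł (2023) Inference for all variants of the multivariate coefficient of variation in factorial designs. arXiv:2301.12009

Fogarty CB (2021) Prepivoted permutation tests. arXiv:2102.04423

Fortuin CM, Kasteleyn PW, Ginibre J (1971) Correlation inequalities on some partially ordered sets. Comm Math Phys 22:89–103

Hayter AJ (1984) A proof of the conjecture that the Tukey–Kramer multiple comparisons procedure is conservative. Ann Statist 12:61–75

Hayter AJ (1989) Pairwise comparisons of generally correlated means. J Amer Statist Assoc 84:208–213

Jin J, Li J, Tan H, Wang J (2026) A proof and some consequences of the spherical cap conjecture. arXiv:2612.06442

Karlin S, Rinott Y (1980) Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. J Multivariate Anal 10:467–498

Kramer CY (1956) Extension of multiple range tests to group means with unequal numbers of replications. Biometrics 12:307–310

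Mulgund A (2026) Stochastic domination of Gaussian maxima by the regular simplex. arXiv:2609.28452

Nishiyama T, Seo T (2008) The multivariate Tukey–Kramer multiple comparison procedure among four correlated mean vectors. Amer J Math Management Sci 28:115–130

Sattler P, Pauly M, Munko M (2024) Quadratic form based multiple contrast tests for comparison of group means. arXiv:2411.10121

Seo T (1995) Simultaneous confidence procedures for multiple comparisons of mean vectors in multivariate normal populations. Hiroshima Math J 25:387–422

Seo T, Mano S, Fujikoshi Y (1994) A generalized Tukey conjecture for multiple comparisons among mean vectors. J Amer Statist Assoc 89:676–679

Seo T, Nishiyama T (2005) On the conservative multivariate Tukey–Kramer type procedures for multiple comparisons among mean vectors. Technical Report 05-04, Hiroshima University

Somerville PN (1993) On the conservatism of the Tukey–Kramer multiple comparison procedure. Statist Probab Lett 16:343–345

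Tukey JW (1953) The problem of multiple comparisons. Manuscript, Princeton University

Wolff U (1989) Collective Monte Carlo updating for spin systems. Phys Rev Lett 62:361–364
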